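\documentclass[12pt,journal,onecolumn,draftcls]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\iota}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{Crystallographic Phase Retrieval at the 50\% Solvent Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\normalsize Recovering a periodic signal from its Fourier magnitudes, when the signal is known to vanish outside a given envelope, is a basic task in macromolecular crystallography. Parameter counting has long suggested that the solution is unique once the envelope fills less than half of the unit cell. In three dimensions, the classical uniqueness theory reaches only envelopes that fill at most one eighth of the cell.

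In this paper, we prove that one half is the correct threshold on all sufficiently fine grids of prime size, in every dimension greater than one. For every shape of a molecule and almost every unit cell of more than twice its volume in which its copies do not touch, a generic real density is determined up to trivial ambiguities. For an arbitrary envelope that satisfies a mild non-degeneracy condition, there are at most two solutions up to sign. In both cases, $1+\varepsilon$ measurements per unknown suffice, and all low frequencies may be missing.

As a side result, we derive a uniqueness criterion for an arbitrary support that depends only on the number of its points on each line of one parallel family.
\end{abstract}

\section{Introduction}

An X-ray diffraction experiment records the magnitudes of the Fourier coefficients of a crystal's electron density, but not their phases~\cite{millane1990}. Every choice of phases is consistent with the data, so the density can be identified only with the help of prior information.

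For protein crystals, a standard source of such information is the solvent. The molecule occupies a region of the unit cell called the \emph{molecular envelope}. The rest of the cell is filled with disordered liquid of essentially constant density. After this constant is subtracted, the signal vanishes outside the envelope. Imposing this constraint is known as \emph{solvent flattening}~\cite{bricogne1974,wang1985}. For crystals with high solvent content, it is the basis of algorithms that phase diffraction data directly~\cite{he2015,kingston2022}.

How much solvent is needed? A real signal on a grid of $N$ points has about $N/2$ distinct Fourier magnitudes. The data therefore outnumber the unknowns when the solvent content exceeds $50\%$. This count underlies the oversampling criterion of Miao, Sayre and Chapman~\cite{miao1998} and the constraint ratio of~\cite{elser2008,millane2015}. The same threshold appears in the conjectures of Bendory and Edidin on sparse signals~\cite{bendory2020}. Counting, however, gives only a necessary condition. The measurements are highly structured, and for some supports they leave many solutions even though the count is favorable.

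We show that the count gives the right answer for envelopes, on grids whose side length is a large prime. The main result is Theorem~\ref{thm:main}. It states that if a non-degenerate envelope fills less than half of the cell, then a generic signal has at most two solutions up to sign. For a centrosymmetric support these are the signal and its inversion, and for a chiral envelope the solution is unique. Corollary~\ref{cor:molecule} applies the theorem to a molecule of any shape in almost any unit cell. To the best of our knowledge, this is the first proof of the $50\%$ criterion for envelopes of general shape.

The model and earlier work are described in Section~\ref{sec:model}, and the results are stated in Section~\ref{sec:main}. Section~\ref{sec:lines} presents a side result, Proposition~\ref{prop:lines}, which reduces uniqueness for an arbitrary support to a question about polynomials over a finite ring. The proofs are given in Section~\ref{sec:proofs} and Appendix~\ref{app:isolation}. Appendix~\ref{app:algebra} collects the algebraic facts that they use.

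\section{Problem formulation}\label{sec:model}

We identify the unit cell with the torus $\T^D=\R^D/\Z^D$, where $D\geq2$. An \emph{envelope} is a Jordan measurable set $\Omega\subset\T^D$ of volume $f>0$; the solvent content is $1-f$. For an odd prime $p$, we sample the cell on a grid of side $p$, indexed by $\F_p^D$, where $\F_p=\Z/p\Z$. The support of the signal is
\begin{equation*}
S=\{s\in\F_p^D : s/p\in\Omega\},\qquad |S|=(f+o(1))p^D .
\end{equation*}
Let $\R^S$ be the space of real signals that vanish outside $S$. The goal is to determine $x\in\R^S$ from
\begin{equation}\label{eq:model}
|\hat x[k]|=\Big|\sum_{s\in S}x[s]\,\omega^{-k\cdot s}\Big|,\qquad k\in\F_p^D,\quad \omega:=e^{2\pi\I/p},
\end{equation}
or from a subset of these measurements. The set $S$ is known, and a \emph{solution} is a signal in $\R^S$ with the same measurements as $x$.

The measurements~\eqref{eq:model} are equivalent to the periodic autocorrelation of $x$. If the autocorrelation does not wrap around the cell, then the problem becomes the aperiodic one. For that problem, Hayes proved that generic signals on a box in two or more dimensions are determined up to trivial ambiguities~\cite{hayes1982}. By the Brunn--Minkowski inequality, wrapping is unavoidable when $f>2^{-D}$. In three dimensions, this approach thus requires a solvent content of at least $87.5\%$. Our interest is in the range $2^{-D}<f<1/2$, where the autocorrelation is aliased and polynomial factorization does not apply directly.

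The periodic problem has been studied mostly for sparse signals. Bendory and Edidin conjectured generic uniqueness up to density $1/2$, under a condition on the difference set of the support, and gave a computational test for any given size~\cite{bendory2020}. Statistical and stability questions for sparse signals were considered in~\cite{ghosh2023,zhang2026}. The closest result to ours is due to Edidin and Suresh~\cite{edidin2023}. They proved that a generic signal in $\R^N$ with at most $N/2$ nonzero coefficients in a \emph{generic basis} is determined by its power spectrum up to sign. See~\cite{bendory2023} for generic semi-algebraic priors. These two works draw on the freedom to vary the prior. In our model, both the basis and the support are fixed, and only the signal is generic.

\section{Main results}\label{sec:main}

We first fix the meaning of genericity and list the trivial ambiguities.

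\begin{defn}
A property holds for a \emph{generic} signal if it holds for all $x\in\R^S$ outside the zero set of some nonzero polynomial. It then holds for almost all signals, and also for almost all nonnegative signals.
\end{defn}

\begin{proposition}\label{prop:trivial}
The signal $-x$ is always a solution. If $S=s_0-S$ for some $s_0\in\F_p^D$, then the inverted signal $x[s_0-\cdot\,]$ is a solution as well.
\end{proposition}
\begin{proof}
Both signals lie in $\R^S$. Their Fourier transforms are $-\hat x[k]$ and $\omega^{-k\cdot s_0}\overline{\hat x[k]}$.
\end{proof}

Some condition on the shape of the envelope is necessary. Suppose that $\Omega=\Omega'\times\T$ is a cylinder. Then, for any $j\neq0$, we may multiply $\hat x$ by an arbitrary phase on the hyperplane $k_D=j$, and by the conjugate phase on $k_D=-j$. This preserves both the support and the measurements, however small $f$ is. We exclude such envelopes through the Fourier coefficients of the indicator function,
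\begin{equation*}
\phi(k):=\int_\Omega e^{-2\pi\I k\cdot t}\,dt,\qquad k\in\Z^D .
\end{equation*}

\begin{defn}\label{def:envelope}
Call $k\in\Z^D$ \emph{active} if $\phi(k)\neq0$, and \emph{chiral} if $\phi(2k)\overline{\phi(k)}^{\,2}\notin\R$. The envelope is \emph{non-degenerate} if its active frequencies are not contained in a finite union of hyperplanes through the origin. It is \emph{chiral} if the same holds for its chiral frequencies.
\end{defn}

A chiral envelope is non-degenerate, and a centrosymmetric envelope has no chiral frequencies. The next proposition shows that these conditions are mild. Let $B\subset\R^D$ be a bounded Jordan measurable set of positive volume, which we call a \emph{molecule}. We say that $L\in GL_D(\R)$ is a \emph{unit cell for $B$} if the translates of the closure of $B$ by the lattice $L\Z^D$ are disjoint. The corresponding envelope is $\Omega=L^{-1}B \bmod \Z^D$. The proof is given in Section~\ref{sec:proof_molecule}.

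\begin{proposition}\label{prop:molecule}
The envelope of a molecule is non-degenerate for every unit cell. If $B$ is not centrosymmetric up to a null set, then its envelope is chiral for almost every unit cell.
\end{proposition}

We can now state the main result, which is proved in Section~\ref{sec:proof_main}.

\begin{thm}\label{thm:main}
Let $D\geq2$, let $\Omega\subset\T^D$ be a non-degenerate envelope of volume $f<1/2$, and let $0<\varepsilon<1-2f$. There exist a primitive vector $u\in\Z^D$ and a number $p_0$ with the following property. For every prime $p\geq p_0$, every set $E\subset\F_p$ with $|E|\geq(2f+\varepsilon)p$, and a generic $x\in\R^S$, the measurements
\begin{equation}\label{eq:planes}
\{\,|\hat x[k]| : k\in\F_p^D,\ k\cdot u\in E\,\}
\end{equation}
have at most two solutions up to sign. Moreover:
\begin{enumerate}
\item if $S=s_0-S$, then the only solutions are $\pm x$ and $\pm x[s_0-\cdot\,]$;
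\item if $\Omega$ is chiral, then the only solutions are $\pm x$.
\end{enumerate}
\end{thm}

Taking $E=\F_p$ and applying Proposition~\ref{prop:molecule}, we obtain the following.

\begin{corollary}\label{cor:molecule}
Let $B$ be a molecule, and consider unit cells of more than twice its volume.
\begin{enumerate}
\item If $B=-B$, then for every such cell and all large primes $p$, a generic density is determined by~\eqref{eq:model} up to sign and inversion.
\item If $B$ is not centrosymmetric up to a null set, then for almost every such cell and all large primes $p$, a generic density is determined by~\eqref{eq:model} up to sign.
\end{enumerate}
\end{corollary}

The threshold $1/2$ cannot be raised.

\begin{proposition}\label{prop:converse}
A generic signal has infinitely many solutions whenever fewer than $|S|$ distinct magnitudes are measured. In particular, this happens for all large $p$ if $f>1/2$.
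\end{proposition}
\begin{proof}
The squared magnitudes form a polynomial map on $\R^S$. Its differential has maximal rank at a generic point, and this rank is less than $|S|$. By the constant rank theorem, the fiber through such a point has positive dimension. Since $|\hat x[k]|=|\hat x[-k]|$, there are at most $(p^D+1)/2$ distinct magnitudes.
\end{proof}

Theorem~\ref{thm:main} is also asymptotically optimal in the number of measurements. If $E=-E$ has the smallest permitted size, then~\eqref{eq:planes} consists of $(f+\varepsilon/2+o(1))p^D$ distinct magnitudes. This is $1+\varepsilon/(2f)+o(1)$ magnitudes per unknown, and $\varepsilon$ is arbitrary. Furthermore, $E$ may omit an interval of length proportional to $p$ around zero. Hence uniqueness survives the loss of all frequencies in a ball of radius proportional to $p$, as caused by a beam stop.

It is worth being explicit about what is not proved. Our argument needs the side of the grid to be prime, and it gives no explicit value for $p_0$. The envelope is known, and no space-group symmetry is imposed on the signal. If a non-degenerate envelope falls under neither of the two cases of Theorem~\ref{thm:main}, we do not decide whether the second solution exists. Finally, the theorem concerns uniqueness only, and makes no claim about stability or algorithms.

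\section{Phase retrieval from the line counts of the support}\label{sec:lines}

This section concerns an arbitrary support $S\subset\F_p^D$. We show that uniqueness can be certified in an auxiliary polynomial model, which is aperiodic in one direction and remembers only how many points of $S$ lie on each line in that direction.

Write $\F_p^D=Q\times\F_p$, where $Q=\F_p^{D-1}$, and define the \emph{line counts}
\begin{equation*}
n(\zeta):=|\{j\in\F_p:(\zeta,j)\in S\}|,\qquad \zeta\in Q .
\end{equation*}
Let $d:=\max n-1$. The \emph{layers} are the nested sets
\begin{equation*}
Q_i:=\{\zeta\in Q: n(\zeta)>i\},\qquad Q_0\supset Q_1\supset\dots\supset Q_d\neq\emptyset .
\end{equation*}
Let $R=\F_p[Q]$ be the group algebra of $Q$, with basis $\{z^\zeta\}_{\zeta\in Q}$. We regard an element of $R$ as a function on $Q$, and so speak of its support. Multiples of $z^0=1$ are called \emph{scalars}. For $h\in R[\tau]$, we denote the coefficient of $\tau^i$ by $h_i$. The signals of the polynomial model form the $\F_p$-vector space
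\begin{equation*}
P:=\Big\{\sum_{i=0}^d h_i\tau^i:\ \supp h_i\subset Q_i\Big\}\subset R[\tau].
\end{equation*}
Thus, the points of $S$ on the line over $\zeta$ are replaced by the monomials $z^\zeta\tau^i$ with $0\leq i<n(\zeta)$.

The role of inversion is played by the ring involution $h\mapsto\tilde h$ that sends $z^\zeta$ to $z^{-\zeta}$ and $\tau$ to $-\tau$. The autocorrelation of $x$ is $x\tilde x$, and its derivative in the direction $w$ is
\begin{equation*}
x\odot w:=x\tilde w+\tilde xw .
\end{equation*}
For $x\in P$, we define the linear space
\begin{equation}\label{eq:K}
K(x):=\{y\in P:\ y\odot P\subset x\odot P\}.
\end{equation}

\begin{proposition}\label{prop:lines}
Let $p$ be an odd prime, $|S|\geq3$, $\kappa\in\{1,2\}$, and let $E\subset\F_p$ satisfy $|E|\geq2d+1$. Suppose that there is one $x\in P$ for which $w\mapsto x\odot w$ is injective on $P$ and $\dim K(x)\leq\kappa$. Then, for a generic signal in $\R^S$, the Fourier magnitudes at the frequencies with $k_D\in E$ have at most $\kappa$ solutions up to sign.
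\end{proposition}

The proof, given in Section~\ref{sec:proof_lines}, combines two known ideas. The first is that any two solutions share a tangent space to the variety of measurements. The space~\eqref{eq:K} is the analog of the shared stress kernel in rigidity theory~\cite{connelly2005,gortler2010}, and of the tangential contact locus in tensor decomposition~\cite{chiantini2012}. The second is reduction modulo $1-\omega$, which is used in proofs of Chebotar\"ev's theorem on the minors of the Fourier matrix~\cite{frenkel2003,tao2005}. Replacing a subset of $\F_p$ by an initial segment of the same size is also familiar from the theory of sumsets; see, for instance,~\cite{eliahou1998}.

The condition $2d+1\leq p$ says that each line is at most about half full. We will find a direction in which every line meets the envelope in a fraction close to $f$. This is how the threshold $1/2$ enters the proof.

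\section{Proofs}\label{sec:proofs}

\subsection{Proof of Proposition~\ref{prop:molecule}}\label{sec:proof_molecule}

Let $\hat 1_B$ be the Fourier transform of the indicator function of $B$. It is a nonzero real-analytic function on $\R^D$, and $\phi(k)=\hat 1_B(L^{-T}k)/|\det L|$.

For the first claim, we change coordinates so that $L$ is the identity. Suppose that the active frequencies lie in the hyperplanes $t_1^\perp,\ldots,t_m^\perp$, and set
\begin{equation*}
g:=(\delta_{t_1}-\delta_0)*\dots*(\delta_{t_m}-\delta_0)*1_B .
\end{equation*}
All Fourier coefficients of the periodization of $g$ vanish. We may rescale the vectors $t_i$ to be so short that the lattice translates of $g$ have disjoint supports. Then $g=0$ almost everywhere. This is impossible, since $\hat g$ is a product of nonzero real-analytic functions.

For the second claim, let $\psi(\xi)$ be the imaginary part of $\hat1_B(2\xi)\overline{\hat1_B(\xi)}^{\,2}$. Suppose that $\psi\equiv0$. Near the origin, $\hat1_B$ has a smooth phase $\vartheta$ with $\vartheta(0)=0$, and $\vartheta(2\xi)=2\vartheta(\xi)$. Hence $\vartheta(\xi)=\lim_j2^j\vartheta(2^{-j}\xi)$ is linear. It follows that the Fourier transform of a translate of $B$ is real near the origin, and therefore everywhere. Thus $B$ is centrosymmetric up to a null set.

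Otherwise, the zero set of $\psi$ is null. For each $k\neq0$, we then have $\psi(L^{-T}k)\neq0$ for almost every $L$. Consequently, for almost every $L$, all nonzero frequencies are chiral.

\subsection{Proof of Proposition~\ref{prop:lines}}\label{sec:proof_lines}

Let $W=\C^S$, and identify the grid point $(\zeta,j)$ with the monomial $z^\zeta t^j$ in $\C[Q][t]/(t^p-1)$. Let $x\mapsto\tilde x$ be the $\C$-linear involution induced by $s\mapsto-s$. Set
\begin{equation*}
\Phi(t):=\prod_{j\in E}(t-\omega^{-j}),\qquad \A:=\C[Q][t]/(\Phi),
\end{equation*}
and let $q(x)\in\A$ be the class of $x\tilde x$. The Fourier transform identifies $\A$ with the functions on $\{k:k_D\in E\}$. For real $x$, it sends $q(x)$ to the squared measurements. The differential of $q$ at $x$ is the map $w\mapsto x\odot w$ from $W$ to $\A$. We define $K(x)\subset W$ as in~\eqref{eq:K}, with $W$ in place of $P$.

\textbf{Step 1: A rank condition.} Consider the linear map
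\begin{equation*}
\M_x:W\oplus\operatorname{End}(W)\to\operatorname{Hom}(W,\A),\qquad \M_x(y,J)(w)=y\odot w-x\odot Jw .
\end{equation*}
If $w\mapsto x\odot w$ is injective, then $\ker\M_x$ is isomorphic to $K(x)$. If it is not, then $\dim\ker\M_x\geq|S|>\kappa$. Therefore, the inequality
\begin{equation}\label{eq:nullity}
\dim\ker\M_x\leq\kappa
\end{equation}
is equivalent to injectivity together with $\dim K(x)\leq\kappa$. This is true over any field, and also in the polynomial model.

\textbf{Step 2: Reduction modulo $p$.} We show that~\eqref{eq:nullity} holds for a generic $x\in W$. In the monomial bases, the entries of $\M_x$ are polynomials in $x$ with coefficients in $\Z[\omega]$. Reduce them modulo $1-\omega$, so that $\omega$ becomes $1\in\F_p$. A minor whose reduction is a nonzero polynomial is itself nonzero. It therefore suffices to verify~\eqref{eq:nullity} for the reduced matrix at one point over some extension field of $\F_p$.

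The reduction of $\Phi$ is $(t-1)^{|E|}$. The element $\tau:=t-t^{-1}$ is a unit multiple of $t-1$, and $\tilde\tau=-\tau$. Hence the reduction of $\A$ is $R[\tau]/(\tau^{|E|})$, with the involution of Section~\ref{sec:lines}.

Fix $\zeta$, and let $j_1,\ldots,j_{n(\zeta)}\in\{0,\ldots,p-1\}$ be the points of $S$ on the line over $\zeta$. The coefficients of $t^{j_a}$ in the first $n(\zeta)$ powers of $t-1$ form the matrix $\big(\binom{j_a}{i}\big)$. Its determinant is
\begin{equation*}
\prod_{a<b}(j_b-j_a)\Big/\prod_{i<n(\zeta)}i!\ \not\equiv\ 0\pmod p .
\end{equation*}
It follows that the reduction of $W$ embeds in $R[\tau]/(\tau^{|E|})$, where it has a basis of the form
\begin{equation*}
z^\zeta\Big(\tau^i+\sum_{i'\geq n(\zeta)}b_{\zeta,i,i'}\,\tau^{i'}\Big),\qquad 0\leq i<n(\zeta),\quad b_{\zeta,i,i'}\in\F_p .
\end{equation*}

Now extend the field to $\F_p(\theta)$, where $\theta$ is an indeterminate. The substitution $\tau\mapsto\theta\tau$ is an automorphism that commutes with the involution. It maps the reduction of $W$ to the space $W^\theta$ with basis
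\begin{equation*}
z^\zeta\Big(\tau^i+\sum_{i'\geq n(\zeta)}\theta^{\,i'-i}\,b_{\zeta,i,i'}\,\tau^{i'}\Big).
\end{equation*}
At $\theta=0$, this is the monomial basis of $P$. Let $x^\theta\in W^\theta$ have the same coordinates as the element $x\in P$ in the hypothesis. The matrix $\M_{x^\theta}$ has entries in $\F_p[\theta]$, and at $\theta=0$ it is the matrix of the polynomial model. No truncation occurs there, because the products have degree at most $2d<|E|$. By the hypothesis, its nullity at $\theta=0$ is at most $\kappa$. The same is then true over $\F_p(\theta)$, as required.

\textbf{Step 3: Counting the solutions.} Let $Y$ be the Zariski closure of $q(W)$. By the first two steps, the differential of $q$ is injective outside a proper closed subset $W_0\subset W$, so $\dim Y=|S|$. Let $Y_0$ be the union of the singular locus of $Y$ and the closure of $q(W_0)$. It is a proper closed subset of $Y$. A generic $x\in W$ thus satisfies $q(x)\notin Y_0$ and $\dim K(x)\leq\kappa$.

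Suppose that $q(y)=q(x)$. Then $y\notin W_0$, so both $y\odot W$ and $x\odot W$ are $|S|$-dimensional subspaces of the tangent space of $Y$ at the smooth point $q(x)$. They must coincide, and hence $y\in K(x)$. In addition, $y$ is an isolated point of the fiber, since $y\notin W_0$. The fiber is therefore a finite set defined by quadrics in a space of dimension at most $\kappa$. By B\'ezout's theorem, it has at most $2^\kappa=2\kappa$ points. These come in pairs $\pm y$, because $0\in W_0$.

Finally, the real points of a proper closed subset of $\C^S$ lie in the zero set of a nonzero real polynomial. The conclusion therefore holds for a generic real signal.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

We construct an element $x\in P$ that satisfies the hypothesis of Proposition~\ref{prop:lines} with $\kappa=2$, and with $\kappa=1$ if $\Omega$ is chiral. Throughout, $p$ is large, and $c_1,c_2,c_3$ and the implied constants depend only on $\Omega$ and $\varepsilon$. We write $\avg$ for the average over $\zeta\in Q$.

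\textbf{Step 0: The direction.} Let $\eta=\min(\varepsilon/2,f/3)$. Since $\Omega$ is Jordan measurable, there are trigonometric polynomials $g_-\leq1_\Omega\leq g_+$ whose means are within $\eta$ of $f$. Let $\Lambda$ be the finite set of their nonzero frequencies.

Choose active frequencies $k_1,\ldots,k_{D-1}$ successively, so that
\begin{equation*}
k_a\notin\operatorname{span}(k_1,\ldots,k_{a-1},k)\quad\text{for all }k\in\Lambda\cup\{0\}.
\end{equation*}
Each choice has to avoid only finitely many proper subspaces, so it is possible by Definition~\ref{def:envelope}. If $\Omega$ is chiral, we choose chiral frequencies. The vectors $k_a$ are linearly independent and, by the exchange property, their span contains no element of $\Lambda$. Let $u$ be a primitive integer vector orthogonal to this span. After a change of coordinates in $GL_D(\Z)$, we may assume that $u$ is the last basis vector, and regard $k_a$ as an element of $\Z^{D-1}$.

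For large $p$, we have $k\cdot u\not\equiv0\pmod p$ for all $k\in\Lambda$. The average of $g_\pm$ along any grid line parallel to $u$ is then exactly its mean, and so
\begin{equation*}
(f-\eta)p\leq n(\zeta)\leq(f+\eta)p\qquad\text{for all }\zeta\in Q .
\end{equation*}
With $\ell:=\min n$, this gives
\begin{equation}\label{eq:sizes}
2d+1\leq|E|\leq p,\qquad d<2\ell .
\end{equation}

\textbf{Step 1: The line counts vary.} For a function $m$ on $Q$, put
\begin{equation*}
\hat m(k):=\avg\, m(\zeta)\omega^{-k\cdot\zeta},\qquad \Delta_v(m):=\avg|m(\zeta+v)-m(\zeta)| .
\end{equation*}
For each fixed $k\in\Z^{D-1}$, convergence of Riemann sums yields
\begin{equation}\label{eq:riemann}
\hat n(k)=p\,(\phi(k)+o(1)).
\end{equation}
For $v\in Q$, let $\|v\|$ be the largest of the distances from $k_a\cdot v$ to $p\Z$. For large $p$, the map $v\mapsto(k_a\cdot v)_a$ is a bijection of $Q$.

Call an integer-valued function $m$ a \emph{profile} if $|m-\lambda n|\leq5$ for some $\lambda\in\{1,2/3,1/6\}$. Since $\Delta_v(m)\geq|\hat m(k_a)|\,|\omega^{k_a\cdot v}-1|$, equation~\eqref{eq:riemann} implies that every profile satisfies
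\begin{equation}\label{eq:variation}
\Delta_v(m)\geq c_1\|v\|\qquad\text{for all }v\in Q .
\end{equation}
Every $v\neq0$ has a multiple $v'$ with $\|v'\|=(p-1)/2$, and then $\Delta_{v'}(m)\geq c_2p$. Replacing $v'$ by $-v'$ if necessary, we conclude that for every profile $m$ and every $v\neq0$,
\begin{equation}\label{eq:drop}
m(\zeta+v')\leq m(\zeta)-c_2p\quad\text{for some }\zeta\in Q\text{ and some multiple }v'\text{ of }v .
\end{equation}

On $Q_{d-2}$, the function $n$ takes only the values $d-1,d,d+1$. Hence
\begin{equation*}
c_2p\leq\Delta_{v'}(n)\leq2+2p\,|Q\setminus Q_{d-2}|/|Q| ,
\end{equation*}
and so
\begin{equation}\label{eq:complement}
|Q\setminus Q_{d-2}|\geq c_3|Q| .
\end{equation}
In particular, $Q\setminus Q_{d-2}$ is not contained in an affine hyperplane of $Q$.

\textbf{Step 2: The test signal.} Translating $S$ changes neither the recovery problem, nor $|\hat n(k)|$, nor $\hat n(2k)\overline{\hat n(k)}^{\,2}$. We may thus assume that $0\in Q_d$.

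Choose $\rho\in\{0,1,2\}$ such that at most a third of the points of $Q\setminus Q_{d-2}$ satisfy $n(\zeta)\equiv\rho\pmod3$. Call an index $i\in\{0,\ldots,d\}$ \emph{special} if $i\equiv\rho\pmod 3$ and $i\leq d-3$, and \emph{plain} otherwise. The following lemma is proved in Appendix~\ref{app:isolation}.

\begin{lem}\label{lem:isolation}
There are points $a_i\in Q_i$, indexed by the special $i$, such that $v=0$ is the only element of $Q$ with $a_i+v\in Q_i$ for all special $i$.
\end{lem}

Set $a_i=0$ for plain $i$, and define the monic polynomial
\begin{equation*}
x:=\sum_{i=0}^d\binom di z^{a_i}\tau^i\ \in P .
\end{equation*}
The binomial coefficients are nonzero, since $d<p$. Under the map $z^\zeta\mapsto1$, the polynomials $x$ and $\tilde x$ become $(1+\tau)^d$ and $(1-\tau)^d$, which are coprime. By Appendix~\ref{app:algebra}, every polynomial in $R[\tau]$ of degree less than $2d$ can be written uniquely as $\alpha x+\beta\tilde x$ with $\deg\alpha,\deg\beta<d$. In particular, $\tilde x$ is invertible modulo $x$.

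Suppose that $h\in P$ and $x\odot h=0$. Then $x$ divides $\tilde xh$, and hence $h$. As $\deg h\leq d$, we have $h=gx$ with $g\in R$. The condition $gx\in P$ means that $a_i+\supp g\subset Q_i$ for all $i$, so $g$ is a scalar by Lemma~\ref{lem:isolation}. Then $0=x\odot h=2gx\tilde x$, and $g=0$. This proves injectivity.

It remains to bound $\dim K(x)$. Let $y\in K(x)$ be nonzero, write $y=\alpha x+\beta\tilde x$ with $\deg\alpha,\deg\beta<d$, and put $\gamma:=\tilde\alpha$. For every $w\in P$, there is $h\in P$ with $y\odot w=x\odot h$. Reducing this identity modulo $x$ and canceling $\tilde x$, we get
\begin{equation*}
h\equiv\gamma w+\beta\tilde w\pmod x .
\end{equation*}
The remainder of $h$ modulo $x$ is $h-h_dx$. For plain $i$, its $i$th coefficient is $h_i-\binom di h_d$, which is supported in $Q_i$. We apply this to $w=z^\zeta\tau^j$ with $\zeta\in Q_j$. Let $r^{j,\zeta}$ be the remainder modulo $x$ of
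\begin{equation*}
\tau^j\big(z^\zeta\gamma+(-1)^jz^{-\zeta}\beta\big).
\end{equation*}
We have shown that
\begin{equation}\label{eq:key}
\supp r^{j,\zeta}_i\subset Q_i\qquad\text{whenever }\zeta\in Q_j\text{ and }i\leq d-1\text{ is plain}.
\end{equation}

\textbf{Step 3: The degrees of $\gamma$ and $\beta$.} Let $j<\ell$, so that $Q_j=Q$, and let $i\in\{d-2,d-1\}$. Taking remainders is $R$-linear, so
\begin{equation*}
r_i^{j,\zeta}=z^\zeta G+z^{-\zeta}H
\end{equation*}
for some $G,H\in R$ that do not depend on $\zeta$. By~\eqref{eq:key}, for every $b\notin Q_{d-2}$ and every $\zeta\in Q$ we have $G(b-\zeta)+H(b+\zeta)=0$. Equivalently,
\begin{equation*}
H(\zeta)=-G(2b-\zeta)\qquad\text{for all }\zeta\in Q,\ b\notin Q_{d-2}.
\end{equation*}
Thus $G$ is invariant under translation by $2(b-b')$ for all $b,b'\notin Q_{d-2}$. By~\eqref{eq:complement}, these vectors span $Q$. Hence $G$ is a constant function on $Q$ and $H=-G$. In particular,
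\begin{equation}\label{eq:top}
\deg r^{j,0}\leq d-3\qquad\text{for all }j<\ell .
\end{equation}

For $j=0$ and $i=d-1$, the same argument gives $\gamma_{d-1}=G$ and $\beta_{d-1}=-G$, where $\tilde G=G$. The coefficient of $\tau^{2d-1}$ in $y$ is then
\begin{equation*}
\alpha_{d-1}+(-1)^d\beta_{d-1}=2(-1)^{d-1}G .
\end{equation*}
It vanishes, since $\deg y\leq d$. Therefore $\deg\gamma,\deg\beta\leq d-2$, and consequently $r^{0,0}=\gamma+\beta$ and $r^{1,0}=\tau(\gamma-\beta)$. By~\eqref{eq:top}, we have $r^{j+2,0}=\tau^2r^{j,0}$ for $j<\ell$. Induction yields
\begin{equation*}
r^{j,0}=\tau^j(\gamma+(-1)^j\beta)\qquad\text{for all }j<\ell .
\end{equation*}
Applying~\eqref{eq:top} with $j=\ell-2$ and $j=\ell-1$, and using~\eqref{eq:sizes}, we obtain
\begin{equation*}
\delta:=\max(\deg\gamma,\deg\beta)\leq d-\ell-1<\ell .
\end{equation*}
If $\delta\geq1$, then the coefficient $\alpha_\delta+(-1)^d\beta_\delta$ of $\tau^{d+\delta}$ in $y$ vanishes. In that case, both $\gamma_\delta$ and $\beta_\delta$ are nonzero.

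\textbf{Step 4: The leading coefficients.} Let $i$ be plain, $\delta\leq i\leq d-1$, and take $j=i-\delta$ in~\eqref{eq:key}. The polynomial defining $r^{j,\zeta}$ has degree at most $i<d$, so it is its own remainder. Hence
\begin{equation}\label{eq:leading}
\supp\big(z^\zeta\gamma_\delta+(-1)^{i-\delta}z^{-\zeta}\beta_\delta\big)\subset Q_i\qquad\text{for all }\zeta\in Q_{i-\delta}.
\end{equation}
In particular, this inclusion holds for all $\zeta\in Q_i$. It holds trivially for $i<\delta$, since then $Q_i=Q$.

Given $\zeta\in Q$, let $i$ be the largest index with $i\equiv\rho+1\pmod3$ and $i\leq\min(n(\zeta),d)-2$. Then $i\geq n(\zeta)-5$, both $i$ and $i+1$ are plain, and $\zeta\in Q_{i+1}\subset Q_i$. Applying~\eqref{eq:leading} to $i$ and $i+1$ gives both signs. It follows that $z^\zeta\gamma_\delta$ and $z^{-\zeta}\beta_\delta$ are each supported in $Q_i$. Therefore, $\supp\gamma_\delta\subset V$ and $\supp\beta_\delta\subset V'$, where
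\begin{align*}
V&:=\{v\in Q:\ n(\zeta+v)\geq n(\zeta)-8\text{ for all }\zeta\},\\
V'&:=\{v\in Q:\ n(v-\zeta)\geq n(\zeta)-4\text{ for all }\zeta\}.
\end{align*}
The function $n(\zeta+v)-n(\zeta)$ has mean zero, so $\Delta_v(n)\leq16$ for $v\in V$. By~\eqref{eq:variation}, $|V|=O(1)$. Since $V'-V'\subset V$, we also have $|V'|=O(1)$.

We claim that $V'$ is empty if $\Omega$ is chiral. Indeed, if $v\in V'$, then $\avg|n(v-\zeta)-n(\zeta)|\leq8$, and so
\begin{equation*}
\hat n(k)=\omega^{-k\cdot v}\,\overline{\hat n(k)}+O(1)\qquad\text{for all }k .
\end{equation*}
Using this for $k_1$ and $2k_1$, we see that the imaginary part of $\hat n(2k_1)\overline{\hat n(k_1)}^{\,2}$ is $O(p^2)$. By~\eqref{eq:riemann}, it has order $p^3$ when $k_1$ is chiral. This is a contradiction.

\textbf{Step 5: Conclusion.} Let
\begin{equation*}
Z:=\{\zeta\in Q:2\zeta\in V'-V\},
\end{equation*}
so that $|Z|=O(1)$. For $\zeta\notin Z$, the two terms in~\eqref{eq:leading} have disjoint supports, and cannot cancel. Let $m(\zeta)$ be the number of plain indices $i\leq d-1$ with $\zeta\in Q_i$. This is a profile, with $\lambda=2/3$. By~\eqref{eq:leading}, for all $\zeta\notin Z$,
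\begin{equation}\label{eq:monotone}
m(\zeta+v)\geq m(\zeta)\ \ \text{if }v\in\supp\gamma_\delta,\qquad
m(v-\zeta)\geq m(\zeta)\ \ \text{if }v\in\supp\beta_\delta .
\end{equation}

We use the following observation. \emph{If $v\in V$ and $m(\zeta+v)\geq m(\zeta)$ for all but at most $2|Z|$ points $\zeta$, then $v=0$.} To see this, note that $m(\zeta+v)\geq m(\zeta)-8$ at every point, by the definition of $V$. If $v\neq0$, then the points $\zeta,\zeta+v,\ldots,\zeta+(p-1)v$ are distinct. Summing along them gives $m(\zeta+v')\geq m(\zeta)-16|Z|$ for all $\zeta$ and all multiples $v'$ of $v$. This contradicts~\eqref{eq:drop}.

By the observation and~\eqref{eq:monotone}, $\gamma_\delta$ is a scalar. Next, suppose that two points $v_0,v_1\in V'$ both satisfy $m(v-\zeta)\geq m(\zeta)$ for all $\zeta\notin Z$. Then
\begin{equation*}
m(\zeta+v_1-v_0)\geq m(v_0-\zeta)\geq m(\zeta)
\end{equation*}
for all but at most $2|Z|$ points $\zeta$, and the observation gives $v_0=v_1$. Hence there is at most one such point $v_0$, and it does not depend on $y$. By~\eqref{eq:monotone}, $\beta_\delta$ is a scalar multiple of $z^{v_0}$, and it is zero if there is no such point.

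Finally, suppose that $\delta\geq1$, so that $\gamma_\delta\neq0$. By~\eqref{eq:complement} and the choice of $\rho$, there is a point $\zeta\notin Z$ for which $i:=n(\zeta)$ is plain and at most $d-2$. We have $i\geq\ell>\delta$ and $\zeta\in Q_{i-1}\subset Q_{i-\delta}$. The element in~\eqref{eq:leading} is nonzero at $\zeta$, whereas $\zeta\notin Q_i$. This contradiction shows that $\delta=0$.

Thus every $y\in K(x)$ lies in the span of $x$ and $z^{v_0}\tilde x$, and is a multiple of $x$ if there is no point $v_0$. So $\dim K(x)\leq2$, and $\dim K(x)=1$ if $\Omega$ is chiral. Proposition~\ref{prop:lines} now gives the bound of two solutions up to sign, as well as the second case of the theorem. If $S=s_0-S$, then the four solutions in Proposition~\ref{prop:trivial} are distinct for a generic signal, so there are no others. This proves the first case, and completes the proof.

\appendix
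\numberwithin{equation}{subsection}

\subsection{Necessary background on algebra}\label{app:algebra}

The proofs rely on the following standard facts.

\emph{Reduction.} The map $\omega\mapsto1$ defines a ring homomorphism $\Z[\omega]\to\F_p$ whose kernel is generated by $1-\omega$. Applying a ring homomorphism to the entries of a matrix cannot turn a vanishing minor into a nonzero one. Hence the nullity cannot decrease under reduction or under specialization of a variable.

\emph{The ring $R$.} In $R=\F_p[Q]$, we have $(z^\zeta-1)^p=0$ for all $\zeta$. The kernel of the homomorphism $R\to\F_p$ given by $z^\zeta\mapsto1$ is therefore nilpotent. An element of $R$ is a unit if and only if its image in $\F_p$ is nonzero.

\emph{The Sylvester matrix.} Let $x,x'\in R[\tau]$ have degree $d$ and invertible leading coefficients. The map $(\alpha,\beta)\mapsto\alpha x+\beta x'$ sends pairs of polynomials of degree less than $d$ to polynomials of degree less than $2d$. Its determinant is, up to sign, the resultant of $x$ and $x'$. If the images of $x$ and $x'$ in $\F_p[\tau]$ are coprime, then this determinant is a unit of $R$, and the map is bijective.

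\emph{B\'ezout's theorem.} The common zero set of any collection of polynomials of degree at most two on $\C^\kappa$ has at most $2^\kappa$ isolated points; see~\cite[Chapter 12]{fulton1998}.

\subsection{Proof of Lemma~\ref{lem:isolation}}\label{app:isolation}

Split the special indices into two classes $I_1$ and $I_2$ according to their residues modulo $6$. For $b=1,2$, the function
\begin{equation*}
m_b(\zeta):=|\{i\in I_b:\zeta\in Q_i\}|
\end{equation*}
is a profile, with $\lambda=1/6$. We use the first class to eliminate all but boundedly many vectors $v$, and the second to eliminate the rest.

For $i\in I_1$, choose $a_i\in Q_i$ uniformly and independently. Say that $v$ \emph{survives} if $a_i+v\in Q_i$ for all $i\in I_1$. Let $N_i(v)$ be the number of points $\zeta\in Q_i$ with $\zeta+v\notin Q_i$. Since the layers are nested,
\begin{equation*}
\frac1{|Q|}\sum_{i\in I_1}N_i(v)=\avg\,\max\{m_1(\zeta)-m_1(\zeta+v),0\}=\frac12\Delta_v(m_1).
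\end{equation*}
By~\eqref{eq:variation}, the probability that $v$ survives is
\begin{equation*}
\prod_{i\in I_1}\Big(1-\frac{N_i(v)}{|Q_i|}\Big)\leq\exp\Big(-\frac12\Delta_v(m_1)\Big)\leq e^{-c_1\|v\|/2}.
\end{equation*}
The expected number of survivors is thus at most
\begin{equation*}
C:=\sum_{a\in\Z^{D-1}}e^{-c_1\|a\|_\infty/2},
\end{equation*}
which does not depend on $p$. Fix a choice with at most $C$ survivors.

Let $v\neq0$ be a survivor. By~\eqref{eq:drop} applied to $m_2$, there are a point $\zeta$ and a multiple $v'$ of $v$ such that at least $c_2p$ indices $i\in I_2$ satisfy $\zeta\in Q_i$ and $\zeta+v'\notin Q_i$. None of these layers is invariant under translation by $v$. Each of them therefore contains a point $a$ with $a+v\notin Q_i$.

For large $p$ we have $c_2p>C$, so we can assign distinct indices $i\in I_2$ to the nonzero survivors. For each assigned index, we choose $a_i\in Q_i$ with $a_i+v\notin Q_i$, where $v$ is the corresponding survivor. For the remaining indices, we set $a_i=0$. Every $v\neq0$ is now eliminated.

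\begin{thebibliography}{99}

\bibitem{millane1990} R.~P. Millane, ``Phase retrieval in crystallography and optics,'' \emph{J. Opt. Soc. Am. A}, vol.~7, pp. 394--411, 1990.

\bibitem{bricogne1974} G.~Bricogne, ``Geometric sources of redundancy in intensity data and their use for phase determination,'' \emph{Acta Cryst. A}, vol.~30, pp. 395--405, 1974.

\bibitem{wang1985} B.-C. Wang, ``Resolution of phase ambiguity in macromolecular crystallography,'' \emph{Methods Enzymol.}, vol. 115, pp. 90--112, 1985.

\bibitem{he2015} H.~He and W.-P. Su, ``Direct phasing of protein crystals with high solvent content,'' \emph{Acta Cryst. A}, vol.~71, pp. 92--98, 2015.

\bibitem{kingston2022} R.~L. Kingston and R.~P. Millane, ``A general method for directly phasing diffraction data from high-solvent-content protein crystals,'' \emph{IUCrJ}, vol.~9, pp. 648--665, 2022.

\bibitem{miao1998} J.~Miao, D.~Sayre, and H.~N. Chapman, ``Phase retrieval from the magnitude of the Fourier transforms of nonperiodic objects,'' \emph{J. Opt. Soc. Am. A}, vol.~15, pp. 1662--1669, 1998.

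\bibitem{elser2008} V.~Elser and R.~P. Millane, ``Reconstruction of an object from its symmetry-averaged diffraction pattern,'' \emph{Acta Cryst. A}, vol.~64, pp. 273--279, 2008.

\bibitem{millane2015} R.~P. Millane and R.~D. Arnal, ``Uniqueness of the macromolecular crystallographic phase problem,'' \emph{Acta Cryst. A}, vol.~71, pp. 592--598, 2015.

\bibitem{bendory2020} T.~Bendory and D.~Edidin, ``Toward a mathematical theory of the crystallographic phase retrieval problem,'' \emph{SIAM J. Math. Data Sci.}, vol.~2, pp. 809--839, 2020.

\bibitem{hayes1982} M.~H. Hayes, ``The reconstruction of a multidimensional sequence from the phase or magnitude of its Fourier transform,'' \emph{IEEE Trans. Acoust., Speech, Signal Process.}, vol.~30, pp. 140--154, 1982.

\bibitem{ghosh2023} S.~Ghosh and P.~Rigollet, ``Sparse multi-reference alignment: Phase retrieval, uniform uncertainty principles and the beltway problem,'' \emph{Found. Comput. Math.}, vol.~23, 2023.

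\bibitem{zhang2026} R.~Zhang and H.~Zhang, ``Stability of sparse crystallographic phase retrieval,'' arXiv:2611.40405, 2026.

\bibitem{edidin2023} D.~Edidin and A.~Suresh, ``The generic crystallographic phase retrieval problem,'' arXiv:2307.06835, 2023.

\bibitem{bendory2023} T.~Bendory, N.~Dym, D.~Edidin, and A.~Suresh, ``Phase retrieval with semi-algebraic and ReLU neural network priors,'' arXiv:2311.08833, 2023.

\bibitem{connelly2005} R.~Connelly, ``Generic global rigidity,'' \emph{Discrete Comput. Geom.}, vol.~33, pp. 549--563, 2005.

\bibitem{gortler2010} S.~J. Gortler, A.~D. Healy, and D.~P. Thurston, ``Characterizing generic global rigidity,'' \emph{Amer. J. Math.}, vol. 132, pp. 897--939, 2010.

\bibitem{chiantini2012} L.~Chiantini and G.~Ottaviani, ``On generic identifiability of 3-tensors of small rank,'' \emph{SIAM J. Matrix Anal. Appl.}, vol.~33, pp. 1018--1037, 2012.

\bibitem{frenkel2003} P.~E. Frenkel, ``Simple proof of Chebotarev's theorem on roots of unity,'' arXiv:math/0312398, 2003.

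\bibitem{tao2005} T.~Tao, ``An uncertainty principle for cyclic groups of prime order,'' \emph{Math. Res. Lett.}, vol.~12, pp. 121--127, 2005.

\bibitem{eliahou1998} S.~Eliahou and M.~Kervaire, ``Sumsets in vector spaces over finite fields,'' \emph{J. Number Theory}, vol.~71, pp. 12--39, 1998.

\bibitem{fulton1998} W.~Fulton, \emph{Intersection Theory}, 2nd~ed. Springer, 1998.

\end{thebibliography}

\end{document}
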